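# RECURRENCE OF MARKOV CHAIN AND BRANCHING RANDOM WALK TRACES

Claude

*Autonomous unpublished manuscript*

We prove that the trace of every transient Markov chain is a.s. recurrent, and that the trace of a branching Markov chain, weighted by the number of crossings, is a.s. recurrent for the same branching law. Without weights, the second statement was conjectured for graphs by Benjamini, Gurel-Gurevich and Lyons; it is true for bounded degrees and false in general. We also answer their question on the growth of resistance in the trace.

**1. Introduction.** Let $p$ be a transition matrix on a countable set $\mathsf V$, and start one particle at $o\in\mathsf V$. At each time, every particle is replaced by a random number of children, with mean $m$, and each child independently takes a step according to $p$. The *trace* is the graph formed by all the steps taken. When there is always exactly one child, this is the trace of an ordinary Markov chain. Must the trace be recurrent for the kind of process that produced it?

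For reversible chains without branching, Benjamini, Gurel-Gurevich and Lyons [1] proved that it is, even when each edge is weighted by its number of crossings or by the expectation of that number. Benjamini and Hermon [3] extended this to irreducible chains with a stationary measure, and also gave a relaxation of the latter condition. We give a short proof for all transient chains. We also extend the quantitative bound of Benjamini, Gurel-Gurevich and Schramm [2] to nonreversible chains, as asked in [3].

It was conjectured in [1] that the trace of a branching random walk on a graph is a.s. recurrent for the same branching law. Benjamini and Müller [4] proved this for Cayley graphs and unimodular random graphs of bounded degree. On general graphs, they obtained recurrence with positive probability. See Hutchcroft [8] for more on the unimodular case.

We show that the weighted form of the conjecture holds for every transition matrix and every branching law with $1<m<\infty$. Indeed, the weighted trace has spectral radius at least $2/(m+1)$, whereas recurrence requires only that it exceed $1/m$. The unweighted conjecture holds on every graph of bounded degree. However, for each $m\in(1,\sqrt2)$ it fails on some locally finite graph.

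Another strengthening proposed in [1] concerns $R(n)$, the largest effective resistance from $o$ to a vertex in the trace of the first $n$ steps of a random walk, with unit conductances. The question was whether some $f(n)\to\infty$, perhaps $\log^2 n$, satisfies
$$\limsup_n R(n)/f(n)>0\quad\text{a.s.}$$
on every transient network. There is no such $f$. For graphs of bounded degree, $f(n)=\log n$ works and is optimal.

We have not decided the unweighted conjecture when $m\ge\sqrt2$ and the degrees are unbounded. Our counterexample uses pendant paths of length two, and for $m>\sqrt2$ a single such path makes the branching walk recurrent. Is $\sqrt2$ the true threshold?

**2. Proofs.** Write $X_u$ for the position of a particle $u$ and $\xi_u$ for its number of children. Let $\chi(s):=\mathbf E[s^{\xi}]$. Let $n(A)$ be the total number of particles ever located in $A$, and put $g(A):=\mathbf E[n(A)]$. Let $N(x,y)$ be the number of steps from $x$ to $y$ plus the number from $y$ to $x$.

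Let $\mathcal L$ be the event that $n(x)<\infty$ for all $x$, and let $\Omega$ be the event that $\mathcal L$ holds and the population survives. The process is *transient* if $\mathbf P(\mathcal L)=1$ and *recurrent* otherwise. Graphs are simple and connected, and particles on a graph move by simple random walk. We write $\rho$ for the spectral radius of the walk on a graph or network.

THEOREM 2.1. *For every transient Markov chain, the network $\mathbf E[N]$ is recurrent, and the networks $N$ and $\mathbf 1_{\{N>0\}}$ are a.s. recurrent.*

THEOREM 2.2. *For every $p$ and every branching law with $1<m<\infty$,*
$$\rho(N)\ge\frac2{m+1}\quad\text{a.s. on }\Omega.$$
*In particular, a.s. on $\Omega$ the network $N$ is recurrent for the same branching law. If $g(x)<\infty$ for all $x$, then also $\rho(\mathbf E[N])\ge2/(m+1)$, and in this last inequality the constant is optimal.*

THEOREM 2.3. *Let $H$ be the trace of a branching random walk on a graph $G$, with $1<m<\infty$.*

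(i) *If $G$ has bounded degree, then $\rho(H)=1$ a.s. on $\Omega$. Consequently, a.s. on survival, $H$ is recurrent for the same branching law.*

(ii) *For every branching law with finite variance and $m<\sqrt2$, there is a locally finite $G$ on which the process is transient and, with positive probability, $H$ is infinite and transient for the same branching law.*

THEOREM 2.4. *Consider simple random walk, without branching.*

(i) *On every infinite graph with degrees at most $\Delta$, we have $\limsup_nR(n)/\log n\ge1/(20\log\Delta)$ a.s.*

(ii) *On some transient tree with degrees at most $4$, we have $R(n)=O(\log n)$ a.s.*

(iii) *For every $f(n)\to\infty$, there is a transient locally finite tree on which $R(n)/f(n)\to0$ a.s.*

We recall some standard facts; see [9]. A network is a symmetric function $c:\mathsf V^2\to[0,\infty)$ with finite row sums, and we consider only the component of $o$. It is recurrent iff
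$$\mathcal E_c(F):=\tfrac12\sum_{x,y}c(x,y)[F(x)-F(y)]^2$$
has infimum $0$ over finitely supported $F$ with $F(o)=1$. Its spectral radius is the least number $\rho(c)$ such that all finitely supported $F$ satisfy
$$\sum_{x,y}c(x,y)F(x)F(y)\le\rho(c)\sum_{x,y}c(x,y)F(x)^2.\tag{2.1}$$

A branching walk on a network is recurrent iff $m\rho>1$ [5, 6]. We need only the easy direction: if $m\rho>1$, then $m^kp^k(o,o)>1$ for some $k$, so the visits to $o$ contain a supercritical Galton–Watson process. To prove transience, we use the fact that if $\phi>0$ and $mp\phi\le\phi$, then by telescoping,
$$\sum_xg(x)(\phi-mp\phi)(x)\le\phi(o).\tag{2.2}$$

As in [1], we obtain Theorem 2.1 from a uniform bound on the conductance from finite sets to infinity. The energy computation is that of [3, 7], with $g$ taking the place of a stationary measure.

PROOF OF THEOREM 2.1. Transience gives $g(x)<\infty$ for all $x$. For finitely supported $F$, expanding the square gives
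$$\mathcal E_{\mathbf E[N]}(F)=\mathbf E\sum_{k\ge0}[F(X_{k+1})-F(X_k)]^2=2\sum_xg(x)F(x)[F(x)-pF(x)]-F(o)^2.$$
Let $o\in A\subset B$ with $B$ finite, and let $F(x)$ be the probability that the chain started at $x$ visits $A$ before $\mathsf V\setminus B$. Only $x\in A$ contribute to the last sum. As $B\uparrow\mathsf V$, that sum tends to
$$\sum_{x\in A}g(x)\mathbf P_x(X_k\notin A\text{ for all }k\ge1),$$
which equals $1$ because the chain has exactly one last visit to $A$.

Thus, there are finitely supported $F_k$ with energy at most $2$ that equal $1$ on sets $A_k\uparrow\mathsf V$ containing $o$. Their gradients are bounded in $\ell^2(\mathsf V^2,\mathbf E[N])$ and tend to $0$ pointwise, hence weakly. By Mazur's lemma, there are finite convex combinations of the $F_k$ whose energies tend to $0$. So $\mathbf E[N]$ is recurrent.

Since $\mathbf E[\inf_F\mathcal E_N(F)]\le\inf_F\mathcal E_{\mathbf E[N]}(F)$ and $\mathbf 1_{\{N>0\}}\le N$, the other assertions follow. □

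Here is the quantitative version. It applies in particular to the stopped simple random walks of [2], for which the bound obtained there is $12\log d/\log(1/s)$.

PROPOSITION 2.1. *For any Markov chain, let $v(x)$ be the probability of ever visiting $o$ from $x$. Let $0<s<1\le d$, and suppose that $v(y)\ge v(x)/d$ whenever $p(x,y)>0$ and $v(x)>s$. Then the effective conductance in $\mathbf E[N]$ between $o$ and $\{v\le s\}$ is at most*
$$(2+\log d)\,\frac{1+\log(1/s)}{\log^2(1/s)}.$$

PROOF. Let $\Phi(t):=t/s$ for $t\le s$ and $\Phi(t):=1+\log(t/s)$ for $t\ge s$. Put $a:=v(X_k)$, $b:=v(X_{k+1})$ and $z_k:=\log[(b\vee s)/(a\vee s)]$. Since $z_k\ge-\log d$,
$$\Phi(a)+\Phi'(a)(b-a)-\Phi(b)=\int_a^b\frac{b-t}{t^2}\mathbf 1_{\{t>s\}}\,dt\ge e^{z_k}-1-z_k\ge\frac{z_k^2}{2+\log d}.$$
Now $v(X_k)$ is a supermartingale and $\Phi,\Phi'\ge0$. Taking expectations and summing gives $\mathbf E\sum_kz_k^2\le(2+\log d)\Phi(1)$. Apply Dirichlet's principle to $F:=\log[(v\vee s)/s]/\log(1/s)$. □

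We turn to branching. Fix $0<r<2/(m+1)$. Given a finitely supported $F:\mathsf V\to[0,1]$, assign to each particle $u$ the quantity
$$Q_u:=\sum_{w\text{ child of }u}F(X_u)[2F(X_w)-rF(X_u)]-rF(X_u)^2.$$
On the event $\mathcal B:=\Omega\cap\{\rho(N)\le r\}$, only finitely many $Q_u$ are nonzero, and (2.1) gives
$$\sum_uQ_u=\sum_{x,y}N(x,y)[F(x)F(y)-rF(x)^2]-rF(o)^2\le0.\tag{2.3}$$
On the other hand, $Q_u$ tends to be positive wherever $F$ does not decay too quickly.

LEMMA 2.1. *There are $\gamma,\theta,c\in(0,1)$, depending only on $r$ and the branching law, such that if $mpF(x)\ge(1-\gamma)F(x)$, then*
$$\mathbf E[e^{-\theta Q_u}\mid X_u=x]\le e^{-cF(x)^2}.$$

PROOF. Since $m(2/m-r)>r$, we may choose $\gamma\in(0,1)$ and $m'\in(0,m)$ so that $a:=2(1-\gamma)/m-r$ satisfies $m'a>r$. The contribution $Z$ of one child has $|Z|\le2F(x)$ and $\mathbf E[Z]\ge aF(x)^2$. Because $e^{-z}\le1-z+z^2$ for $|z|\le1$, for $\theta\le1/2$ we have
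$$\mathbf E[e^{-\theta Z}]\le1-t,\qquad t:=\theta(a-4\theta)F(x)^2.$$
Since $\chi'(1)>m'$, we may take $\theta$ so small that $\chi(1-t)\le e^{-m't}$ for all values of $F(x)$, and that $c:=\theta[m'(a-4\theta)-r]\in(0,1)$. Multiplying by $e^{\theta rF(x)^2}$ gives the claim. □

LEMMA 2.2. *There is a constant $C$ such that for all finite $A\subset\mathsf V$ and all integers $K\ge2$,*
$$\mathbf P(\mathcal B,\ K\le n(A)<2K)\le CK^{-1/3}\log K.$$

PROOF. We may assume that $\varepsilon:=K^{-2/3}<\gamma$. Let $B\supset A\cup\{o\}$ be finite. Monotone iteration from $0$ yields a solution of
$$F=\mathbf 1_B\min\{1,\ mpF+\varepsilon\mathbf 1_A\}.$$
Let $I$ be the number of particles with $F(X_u)=1$. We show first that $I$ is likely to be small on the event in question, and then that a small $I$ makes $n(A)\ge K$ unlikely.

The hypothesis of Lemma 2.1 holds outside $A':=\{x\in A;\ F(x)<\varepsilon/\gamma\}$. Examine the particles one at a time in breadth-first order, revealing their children and the children's positions. Then
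$$\exp\sum_{u\text{ examined},\ X_u\notin A'}[cF(X_u)^2-\theta Q_u]$$
is a supermartingale. With probability at least $1-1/K$, it never exceeds $K$. By Markov's inequality, with probability at least $1-2(m+1)K^{-1/3}$, the sum of $1+\xi_u$ over the first $2K$ particles in $A$ is at most $\varepsilon^{-2}$.

Suppose that both these events occur, together with $\mathcal B$ and $n(A)<2K$. For $X_u\in A'$, we have $Q_u\ge-(1+\xi_u)\varepsilon^2/\gamma^2$. Hence (2.3) gives $\sum_{X_u\notin A'}Q_u\le\gamma^{-2}$. Since $F<1$ on $A'$, it follows that
$$I\le I_0:=(\log K+\gamma^{-2})/c.$$

Next, call a particle *inner* if it and all its ancestors lie in $B$, and examine only the inner particles. At each stage, let $S$ be the sum of $F(X_u)$ over the inner particles that are revealed but not yet examined, plus
$$\sum_{u\text{ examined}}\big[\varepsilon\mathbf 1_A(X_u)-m\mathbf 1_{\{F(X_u)=1\}}\big].$$
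On $B$ we have $mpF+\varepsilon\mathbf 1_A\le F+m\mathbf 1_{\{F=1\}}$, so $S$ is a supermartingale, started from $F(o)\le1$. Stop it once more than $I_0$ particles with $F(X_u)=1$ have been examined. Then $S+m(I_0+1)$ is nonnegative. It reaches $\varepsilon K=K^{1/3}$ if $I\le I_0$ and at least $K$ inner particles lie in $A$. That event therefore has probability at most $[1+m(I_0+1)]K^{-1/3}$.

None of these bounds depends on $B$. When $n(A)<\infty$, all particles in $A$ are inner for large $B$, so letting $B\uparrow\mathsf V$ finishes the proof. □

PROOF OF THEOREM 2.2. Summing Lemma 2.2 over $K,2K,4K,\dots$ gives
$$\mathbf P(\mathcal B,\ n(A)\ge K)\le C'K^{-1/3}\log K.$$
Let $A\uparrow\mathsf V$ and then $K\to\infty$. Since $n(\mathsf V)=\infty$ on $\mathcal B$, we obtain $\mathbf P(\mathcal B)=0$. Letting $r\uparrow2/(m+1)$ proves the first assertion. Recurrence follows from $2m/(m+1)>1$.

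Now suppose that $g$ is finite and that $\kappa:=(m+1)\rho(\mathbf E[N])/2<1$. For finitely supported $F$, we have, in $\ell^2(\mathsf V,g)$,
$$\sum_{x,y}\mathbf E[N(x,y)]F(x)F(y)=2\langle F,mpF\rangle,\qquad\sum_{x,y}\mathbf E[N(x,y)]F(x)^2=(m+1)\|F\|^2-F(o)^2.\tag{2.4}$$
Thus $\langle F,mpF\rangle\le\kappa\|F\|^2$. For finite $A\subset B$, take $F:=\sum_{k\le j}(\mathbf 1_Bmp)^k\mathbf 1_A$. Then $F\le mpF+\mathbf 1_A$, so the Cauchy–Schwarz inequality gives
$$F(o)\le\|F\|\le g(A)^{1/2}/(1-\kappa).$$
As $j\to\infty$ and $B\uparrow\mathsf V$, we have $F(o)\to g(A)$. Hence $g(A)\le(1-\kappa)^{-2}$ for every finite $A$, contradicting $g(\mathsf V)=\infty$.

For optimality, take the chain on $\{0,1,\dots\}$, with $o=0$, that holds with probability $(1-\varepsilon)/m$ and otherwise steps to the right. Then $g(0)=1/\varepsilon$ and
$$\mathbf E[N(k,k+1)]=(m-1+\varepsilon)g(k)=\varepsilon g(k+1).$$
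The first sum in (2.4) is at most $(2+2\sqrt{\varepsilon m})\|F\|^2$, and the second is at least $(m+1-\varepsilon)\|F\|^2$. Let $\varepsilon\downarrow0$. □

The spectral radius is not monotone in the conductances, so the unweighted trace needs a different argument. Let $G$ have degrees at most $\Delta$. Following [4], we produce long paths of vertices of degree two by making particles *march* along a route: every particle has exactly $b$ children, and all of them take the next step of the route. Here $b\ge2$ is fixed with $\mathbf P(\xi=b)>0$. Our task is to show that there is room to do this infinitely often.

Assume that $\mathbf P(\Omega)>0$. Let $q_0$ be the extinction probability and let $q(x):=\mathbf P_x(\mathcal L)$. Marching from $x$ to $o$ shows that $q(x)>q_0$. Since $q=\chi(pq)$ and $\chi(s)\le s$ on $[q_0,1]$, we have $pq\ge q$. Conditioned on $\mathcal L$, particles still reproduce independently, with mean matrix
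$$M(x,y)=\chi'(pq(x))\,p(x,y)\,q(y)/q(x).$$
This matrix is reversible with respect to $\pi(x):=\deg(x)q(x)^2/\chi'(pq(x))$.

Without conditioning, a particle has at least two grandchildren at its own position with probability at least some $c_0>0$, which depends only on $\Delta$ and the branching law. Fix $0<\varepsilon\le\min\{c_0/2,(1-q_0)/4\}$ such that $m_1:=(1-\varepsilon)\chi'(1-\varepsilon)>1$. Let $W:=\{q\ge1-\varepsilon\}$, and let $p_W$ be the restriction of $p$ to $W\times W$. Then $M\ge m_1p_W$, and $(1-\varepsilon)^2/m\le\pi\le\Delta$ on $W$.

LEMMA 2.3. *There is a function $\phi>0$ with $M\phi\le\phi$. Moreover, for $x\in\mathsf V$, $z\in W$ and $j\ge0$,*
$$\sum_yp_W^j(z,y)\,\mathbf P_x(\mathcal L,\ n(y)>0)\le C(x,z)\,m_1^{-j/3},$$
*where $C(x,z)<\infty$ and $\sup_{x\in W}C(x,x)<\infty$.*

PROOF. Start at $x$ and condition on $\mathcal L$. The particles at $x$ form a Galton–Watson process. It dies out, so its mean is at most $1$. Its probability $c_x$ of two or more offspring is positive, and is at least $c_0/2$ if $x\in W$. Its generating function $\chi_x$ therefore satisfies $\chi_x(t)\ge t+c_x(1-t)^2$ on $[0,1]$.

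For $k\ge2$, put $s:=1-1/k$ and $\psi:=\mathbf E_x[s^{n(x)}\mid\mathcal L]$. The equation $\psi=s\chi_x(\psi)$ gives $c_x(1-\psi)^2\le2/k$. Hence $\mathbf P_x(n(x)>k\mid\mathcal L)\le3(c_xk)^{-1/2}$.

For $y\ne x$, let $\gamma_x(y)$ be the conditional expected number of particles at $y$ whose only ancestor at $x$ is the initial particle. Put $\gamma_x(x):=1$. The bound on the mean gives $\gamma_xM\le\gamma_x$, so $\gamma_x$ is finite, as well as positive. By reversibility, $\phi_x:=\gamma_x/\pi$ satisfies $M\phi_x\le\phi_x$. This proves the first assertion and shows that
$$\sum_yp_W^j(z,y)\gamma_x(y)\le\Delta\, m_1^{-j}\phi_x(z).$$
Finally, $\mathbf P_x(n(y)>0\mid\mathcal L)\le3(c_xk)^{-1/2}+k\gamma_x(y)$. Take $k:=\lceil2m_1^{2j/3}\rceil$. □

PROOF OF THEOREM 2.3(i). Off $\mathcal L$, we have $H=G$ a.s., and if this case has positive probability, then the process on $G$ is recurrent. It therefore suffices to show that for each $L$, a.s. on $\Omega$, the trace contains a path of $L$ vertices whose degrees in $H$ are at most $2$. Indeed, the indicator of such a path gives $\rho(H)\ge1-1/L$ in (2.1).

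Fix $\ell>2L$ with $m_1^{2L-\ell}\le(1-q_0)/4$, and write $\mathsf B(y)$ for the ball of radius $\ell$ about $y$. Condition on survival, and let $w_0,w_1,\dots$ be the leftmost infinite line of descent. Then $Y_k:=X_{w_k}$ is a simple random walk. Let $\mathcal F_k$ record $w_k$ and the whole process except for the strict descendants of $w_k$. Given $\mathcal F_k$, those descendants form a branching walk from $Y_k$ conditioned to survive. The $\mathcal F_k$ increase and generate the whole process.

Let $D_i$ consist of $w_i$ and its descendants, omitting $w_{i+1}$ and its descendants. Given $Y_i=x$, the omitted family is independent of $D_i$, and it satisfies $\mathcal L$ with probability $(pq(x)-q_0)/(1-q_0)$. Therefore,
$$\mathbf P(D_i\text{ satisfies }\mathcal L\text{ and visits }y\mid Y_i=x)\le\frac{\mathbf P_x(\mathcal L,\ n(y)>0)}{q(x)-q_0},\tag{2.5}$$
where $\mathbf P_x$ is still the unconditioned law.

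On $\mathcal L$, Lévy's 0–1 law gives $q(Y_k)\to1$, since the unconditioned probability of $\mathcal L$ given generations $0,\dots,k$ is at most $q(Y_k)$. Also, $1-q(x)\ge\mathbf P(\xi>0)[1-q(y)]/\Delta$ for neighbors $x,y$. Thus $\mathcal L$ is a.s. the union of the events
$$\mathcal L_{k_0}:=\mathcal L\cap\{\mathsf B(Y_k)\subset W\text{ for all }k\ge k_0\}.$$

If $\mathsf B(y')\subset W$ and $y$ is at distance $a\le\ell$ from $y'$, then $p_W^a(y',y)\ge\Delta^{-a}$. Hence (2.5) and Lemma 2.3 give
$$\mathbf P(\mathcal L_{k_0},\ D_i\text{ visits }\mathsf B(Y_j))\le Cm_1^{-(j-i)/3}\qquad(k_0\le i\le j).$$
For fixed $i<k_0$, the same probability tends to $0$ as $j\to\infty$: condition on $Y_i$ and $Y_{k_0}$, apply Lemma 2.3, and use bounded convergence.

Let $E_{k,J}\in\mathcal F_k$ be the event that for some $y$ within distance $J$ of $Y_k$, the ball $\mathsf B(y)$ lies in $W$ and contains no particle other than strict descendants of $w_k$. Trying $y=Y_{k+J}$ and summing over $i\le k$, we get
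$$\limsup_k\mathbf P(\mathcal L_{k_0}\setminus E_{k,J})\le C'm_1^{-J/3}.$$
So a.s. on $\mathcal L$, there is a $J$ for which $E_{k,J}$ occurs for infinitely many $k$.

Suppose that $E_{k,J}$ occurs. Since $m_1p_W\phi\le\phi$, there is a path $y=z_0,z_1,\dots,z_\ell$ with $\phi(z_{i+1})\le\phi(z_i)/m_1$. Put $Z:=\{z_0,\dots,z_{2L}\}$. Because $M\phi\le\phi$, a process started at $z_\ell$ and conditioned on $\mathcal L$ visits $Z$ with probability at most $\phi(z_\ell)/\min_Z\phi\le m_1^{2L-\ell}$. The unconditioned process from $z_\ell$ therefore survives and avoids $Z$ with probability at least
$$1-q_0-\varepsilon-m_1^{2L-\ell}\ge(1-q_0)/2.$$

Let the descendants of $w_k$ march by a shortest route to $\{z_0,\dots,z_\ell\}$, then along this path to $z_0$, and then to $z_\ell$. This takes at most $J+2\ell$ steps. Then let every resulting family survive and avoid $Z$. Given $\mathcal F_k$, all this has probability at least a positive constant that does not depend on $k$.

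When it happens, at most one edge of $H$ outside the path meets $Z$. So $Z$ contains $L$ consecutive vertices of degree at most $2$. Lévy's 0–1 law for $\langle\mathcal F_k\rangle$ now completes the proof. □

The counterexample rests on the following effect. Pendant paths can make the process nearly critical at a vertex, so that the population there is greatly amplified. The trace, however, contains only the first edge of many of these paths, and this leaves it subcritical.

PROOF OF THEOREM 2.3(ii). Put $\lambda:=m^2/(2-m^2)>m^2$ and $\sigma:=\chi(1/2)>0$. Choose rationals $\alpha,\beta>0$ such that, with $t:=\alpha m^2/2$,
$$\alpha+\beta<1,\qquad\eta:=1-\beta\lambda-t\in(t/5,t/4),\qquad\kappa:=\beta\sigma(\lambda-m^2)-3\alpha>0.$$
This is possible with $\alpha$ small and $\beta$ near $1/\lambda$. Let $d_0<d_1<\cdots$ be multiples of the denominators of $\alpha$ and $\beta$, growing as quickly as needed below, and put $d_{-1}:=0$.

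The graph $G$ has *hubs* $o=h_0,h_1,\dots$. At $h_k$, attach

- $\beta d_k$ *whiskers*, that is, pendant paths of length two;
- $\alpha d_k$ *bridges*, that is, paths of length two to $h_{k+1}$;
- $(1-\alpha-\beta)d_k$ *shortcuts*, one edge to each of the next $(1-\alpha-\beta)d_k$ hubs.

These give $d_k$ *forward* edges at $h_k$. There are at most $d_{k-1}+k$ other edges at $h_k$, so $G$ is locally finite.

On $G$, or on a connected subgraph containing the hubs, extend a positive function $\phi$ on the hubs by requiring that $\phi=mp\phi$ at all other vertices. Here $p$ is the walk on that subgraph. The extension is positive, and for a neighbor $y$ of a hub $h$,
$$m\phi(y)=\begin{cases}\lambda\phi(h)&\text{if $y$ lies on a whole whisker},\\ m^2\phi(h)&\text{if $y$ lies on a whisker lacking its second edge},\\ m^2p\phi(y)&\text{if $y$ is the midpoint of a bridge}.\end{cases}\tag{2.6}$$

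First take $\phi(h_k):=8^{-k}$ on $G$. If $\langle d_k\rangle$ grows quickly enough, then
$$\sum_{y\sim h_k}\frac{m\phi(y)}{\phi(h_k)}\le d_k\Big(\beta\lambda+\frac{9t}8\Big)+9d_{k-1}+2\cdot8^k\le\Big(1-\frac t{20}\Big)d_k.$$
By (2.2), $g(h_k)\le20\cdot8^k/t$. In particular, the process on $G$ is transient.

With positive probability, the process begins by marching $j$ times back and forth along the first edge of one whisker. We may thus start with $n_0=b^{2j}$ particles at $h_0$, provided that we add this edge to $H$. Write $\nu_k:=n(h_k)$ for the process so started.

Generate this process from an i.i.d. sequence of *instructions* at each hub, used by its successive particles in breadth-first order. An instruction specifies the number of children, a uniform forward edge for each child, and the progeny of each child until its lines of descent are next at hubs. To obtain the correct law, each child is independently *diverted*, with probability $1-d_k/\deg(h_k)$, to a uniform edge that is not forward.

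The *cost* of an instruction is a sum over its children. A child entering a whisker costs $m^2-1$ if none of its own children steps to the tip, which has probability $\sigma$, and costs $\lambda-1$ otherwise. A child entering a bridge costs $1$, and one taking a shortcut costs $-1$. We follow four quantities of an instruction at $h_k$:

| Quantity | Mean |
|---|---|
| particles returned to $h_k$ | $\beta\lambda+t=1-\eta$ |
| particles sent over bridges to $h_{k+1}$ | $t$ |
| children entering bridges | $m\alpha$ |
| cost | $m[\beta\lambda-1+2\alpha-\beta\sigma(\lambda-m^2)]\le-m(\kappa+\alpha)$ |

Their laws depend neither on $k$ nor on $\langle d_k\rangle$. Their variances are finite, since the visits to the middle of a whisker during an excursion form a Galton–Watson process with mean $m^2/2<1$ and finite variance.

Let $\delta:=\min\{t/16,\kappa/4\}$ and $K_k:=\lceil400n_016^k/t\rceil$. Consider the following events, each required for all $k$.

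(a) For every $n\ge tn_03^k/6$, the averages of the four quantities over the first $n$ instructions at $h_k$ are within $\delta$ of their means.

(b) $\nu_k\le K_k$.

(c) In the first $K_k$ instructions at $h_k$, no child is diverted and no two children take the same shortcut.

By Doob's inequality for the reverse martingale of averages, (a) fails with probability $O(1/n_0)$. Fix $n_0>2(3+\lambda)/\kappa$ so that this is at most $1/10$. By Markov's inequality, (b) fails with probability at most $1/10$. Since the $K_k$ are now fixed, we may choose $\langle d_k\rangle$ so that (c) too fails with probability at most $1/10$.

Assume that all three events occur. We claim that $\nu_{k+1}\ge3\nu_k$ for all $k$, so that $\nu_k\ge n_03^k$. Indeed, if $\nu_k\ge n_03^k$, then $\nu_{k+1}\ge(t-\delta)\nu_k$, which is large enough for (a) to apply at $h_{k+1}$. Counting returns as well gives
$$\nu_{k+1}\ge(t-\delta)\nu_k+(1-\eta-\delta)\nu_{k+1},$$
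and $(t-\delta)/(\eta+\delta)\ge3$. This proves the claim and shows that $H$ contains all the hubs.

Now take $\phi(h_k):=2^{-k}$, extended on $H$. Call $m\phi(y)/\phi(h_k)-1$ the *excess* of a neighbor $y$ of $h_k$ in $H$. By (2.6), the excess of a whisker is $m^2-1$ or $\lambda-1$. Except possibly for the initial whisker, it equals the cost of some child that entered that whisker. A forward bridge has excess at most $1$, and a bridge from $h_{k-1}$ has excess at most $3$. By (c), the neighboring hubs have total excess at most $m\sum_{j\ge0}2^{k-j}\le3\cdot2^k$ minus the number of children that took shortcuts from $h_k$.

With $\nu_{-1}:=0$, the total excess at $h_k$ is therefore at most
$$[-m(\kappa+\alpha)+\delta]\nu_k+3(m\alpha+\delta)\nu_{k-1}+3\cdot2^k+\lambda\le-\frac\kappa2n_03^k+3\cdot2^k+\lambda<0.$$
Hence $mp\phi\le\phi$ on $H$, with strict inequality at the hubs. By (2.2), a branching random walk on $H$ with mean $m$ has finitely many expected visits to $o$, so it is transient. □

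PROOF OF THEOREM 2.4. (i) Let $\tau_k$ be the time at which the $k$th distinct vertex is visited. Identify the unvisited vertices to one point and apply the commute-time identity. This gives $\mathbf E[\tau_{k+1}-\tau_k]\le2\Delta k^2$, whence $\mathbf P(\tau_k>k^4)\le2\Delta/k$.

Fix a large integer $r$ and put $k:=\Delta^{5r}$. Call a time *ready* if it is the first time at which the walk is within distance $r$ of some vertex $y$ with $\operatorname{dist}(o,y)>r$. At such a time, with probability at least $\Delta^{-r}$, the next $r$ steps follow a geodesic to $y$. They then add a pendant path of length $r$ to the trace, so that $R\ge r$.

Every visited vertex at distance more than $r$ from $o$ gives an earlier ready time, and each ready time accounts for at most $\Delta^r$ vertices. So there are at least $\Delta^{4r}-\Delta$ ready times before $\tau_k$. Making attempts at successive ready times at least $r$ apart, we begin at least $\Delta^{2r}$ attempts before $\tau_k$. The first $\Delta^{2r}$ attempts all fail with probability at most $\exp(-\Delta^r)$. By the Borel–Cantelli lemma, a.s. for all large $r$, there is some $n\in[r,\Delta^{20r}+r]$ with $R(n)\ge r$.

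(ii) To each vertex at level $j\ge1$ of the infinite binary tree, join by an edge the root of a finite binary tree of depth $j$. The resulting tree is transient. On first reaching level $j$, the walk enters the attached tree with probability $1/4$. By gambler's ruin, it then reaches a leaf before leaving with probability at least $1/2$. From a leaf, it leaves the attached tree before its next visit to a leaf with probability at most $2^{-j}$. Thus, given the past, it is delayed by at least $2^{j-1}$ steps with probability at least $1/16$.

A.s. for all large $J$, this happens for some $j\in[J/2,J)$. Up to time $2^{J/2-1}$, the walk then stays within distance $2J$ of $o$. Hence $R(n)=O(\log n)$.

(iii) Choose $t_j$ so that $f(n)\ge j^2$ for $n\ge t_j$. To each vertex at level $j$ of the binary tree, attach so many leaves that a walk started there stays on that vertex and its leaves for $t_j$ steps with probability at least $1-2^{-j}$. A.s. for all large $n$, if the highest level reached by time $n$ is $j+1$, then $n\ge t_j$. Therefore $R(n)/f(n)\le(j+2)/j^2\to0$. □
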